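\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}^2}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bnd}{\partial\Omega}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\title{On the non-Grey diffusion approximation of the stationary radiative transfer equation: Lipschitz domains and the optimal rate}
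\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the stationary radiative transfer equation in local thermodynamic equilibrium, without scattering, when the mean free path $\eps$ tends to zero. Demattè and Velázquez proved the diffusion approximation for absorption coefficients independent of the frequency, in strictly convex $C^3$ domains. We prove it for coefficients depending on frequency and position, in every bounded Lipschitz domain. If the incoming radiation lies below some Planck distribution, the only condition on the frequency profile is that the emitted power and the Rosseland conductivity be finite. For regular data illuminating the whole boundary of a $C^3$ domain, convex or not, the limit temperature plus a flat boundary layer approximates the true temperature uniformly up to the boundary with error $O(\eps)$. This order is optimal. The main tool is a potential which turns the non-local equation for the temperature into an exact Poisson equation.
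\end{abstract}

\tableofcontents

\section{Introduction}

Let a body occupy a bounded domain $\Omega\subset\RR^3$ and exchange heat only by absorbing and emitting photons. Its stationary state is described by the temperature $T(x)$ and by the intensity $I_\nu(x,n)$ of the radiation with frequency $\nu>0$ and direction $n\in\Ss$. In local thermodynamic equilibrium the emission is the product of the absorption coefficient and the Planck distribution, which in suitable units is
\[
B_\nu(T)=\frac{\nu^3}{e^{\nu/T}-1},\qquad \int_0^\infty B_\nu(T)\,d\nu=\sigma T^4 .
\]
We write $\av{\cdot}$ for the average over $\Ss$ and $N_p$ for the outer normal at $p\in\bnd$. In an optically thick body the absorption coefficient is $\alpha_\nu(x)/\eps$ with $\eps\ll1$, and the boundary value problem is
\begin{equation}\label{bvp}
\begin{cases}
\eps\, n\cdot\nabla_xI_\nu=\alpha_\nu(x)\left(B_\nu(T(x))-I_\nu\right)&x\in\Omega,\\
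\int_0^\infty\alpha_\nu(x)\left(B_\nu(T(x))-\av{I_\nu}\right)d\nu=0&x\in\Omega,\\
I_\nu(p,n)=g_\nu(p,n)&p\in\bnd,\ n\cdot N_p<0.
\end{cases}
\end{equation}
The second equation says that the flux of energy is divergence free. A solution is a bounded measurable $T\ge0$ for which this equation holds at every point, $I_\nu$ being computed along characteristics.

In \cite[Theorem 1.1]{DV} Demattè and Velázquez assume that $\alpha_\nu=\alpha\in C^3$ does not depend on $\nu$ (the Grey approximation), that $\Omega$ is convex with $C^3$ boundary of positive curvature, and that $\int g_\nu\,d\nu\in L^\infty(\Ss)$. They show that the temperature converges locally uniformly to the solution of a Dirichlet problem, and they leave the non-Grey case open. In that case \eqref{bvp} is no longer linear in $T^4$. We treat it under the following assumptions, where $m_\nu=\min_{\overline\Omega}\alpha_\nu$ and all data are measurable.
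\begin{enumerate}
\item[(A1)] $\alpha_\nu>0$ and $|\log\alpha_\nu(x)-\log\alpha_\nu(z)|\le\Lambda|x-z|$ on $\overline\Omega$, with $\Lambda$ independent of $\nu$.
\item[(A2)] $\int_0^\infty(m_\nu+m_\nu^{-1})B_\nu(T)\,d\nu<\infty$ for every $T>0$.
\item[(A3)] $g_\nu(p,n)\ge0$ is defined on $\bnd\times\Ss$ and is continuous in $p$. With $\bar g_\nu(n)=\max_pg_\nu(p,n)$, either
\begin{enumerate}
\item[(a)] $\bar g_\nu\le B_\nu(T_+)$ for some $T_+>0$, or
\item[(b)] $\bar g\in L^1(\RR_+\times\Ss)$ and $0<\inf m_\nu\le\sup m_\nu<\infty$.
\end{enumerate}
\end{enumerate}
Condition (A2) holds exactly when the emitted power and the Rosseland conductivity,
\[
P(x,T)=\int_0^\infty\alpha_\nu(x)B_\nu(T)\,d\nu,\qquad\kappa(x,T)=\int_0^\infty\frac{\partial_TB_\nu(T)}{\alpha_\nu(x)}\,d\nu,
\]
are finite at all temperatures. It allows coefficients which are bounded neither above nor away from zero, such as $m_\nu=\nu^{-3}(1-e^{-\nu})$.

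We call $p\in\bnd$ regular if $\bnd$ has a tangent plane at $p$. At such a point we put $\mu=-n\cdot N_p$ and consider the Milne problem
\begin{equation}\label{milne}
\begin{cases}
\mu\,\partial_yI_\nu=\alpha_\nu(p)\left(B_\nu(\Theta(y))-I_\nu\right)&y>0,\\
\int_0^\infty\alpha_\nu(p)\left(B_\nu(\Theta(y))-\av{I_\nu}\right)d\nu=0&y>0,\\
I_\nu(0,n)=g_\nu(p,n)&\mu>0.
\end{cases}
\end{equation}
It has a unique bounded solution $\Theta_p$, and $T_\Omega(p):=\lim_{y\to\infty}\Theta_p(y)$ exists (Section 3).

\begin{theorem}\label{main}
Let $\Omega$ be a bounded Lipschitz domain and assume (A1)--(A3). For small $\eps$ the problem \eqref{bvp} has a unique solution $T_\eps$, and $T_\eps$ is bounded uniformly in $\eps$. As $\eps\to0$,
\[
T_\eps\to T\qquad\text{and}\qquad I^\eps_\nu(\cdot,n)\to B_\nu(T)\quad\text{for all }\nu,n,
\]
uniformly on compact subsets of $\Omega$. Here $T$ is the unique bounded solution of
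\begin{equation}\label{limit}
\begin{cases}
-\Div\left(\kappa(x,T)\nabla T\right)=0&\text{in }\Omega,\\
T=T_\Omega&\text{non-tangentially at almost every point of }\bnd.
\end{cases}
\end{equation}
\end{theorem}

The setting of \cite{DV} is contained in case (b). For more regular data we determine the size of the error. Let $d(x)=\dist(x,\bnd)$ and let $p_x$ be a measurable choice of a boundary point closest to $x$.

\begin{theorem}\label{rate}
Assume in addition that
\begin{enumerate}
\item[(R1)] $\bnd\in C^3$, $\alpha_\nu\in C^3(\overline\Omega)$, and the derivatives of $\log\alpha_\nu$ of orders $1,2,3$ are bounded uniformly in $\nu$;
\item[(R2)] $\|g_\nu(\cdot,n)\|_{C^2(\bnd)}\le g^*_\nu$ for all $n$, and $\int_0^\infty(m_\nu+m_\nu^{-7})(g_\nu^*+B_\nu(T))\,d\nu<\infty$ for every $T>0$;
\item[(R3)] $\int_0^\infty\int_{n\cdot N_p<0}g_\nu(p,n)\,dn\,d\nu>0$ for every $p\in\bnd$.
\end{enumerate}
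Then $|\Theta_p(y)-T_\Omega(p)|\le C(1+y)^{-6}$, and for small $\eps$
\begin{equation}\label{mainrate}
\sup_\Omega|T_\eps-T^a_\eps|\le C\eps,\qquad\text{where}\quad T^a_\eps(x)=T(x)+\Theta_{p_x}\Big(\frac{d(x)}\eps\Big)-T_\Omega(p_x).
\end{equation}
If $I^a_\nu$ solves the first and third lines of \eqref{bvp} with temperature $T^a_\eps$, then $|I_\nu^\eps-I^a_\nu|\le C\eps B_\nu(C)$ on $\Omega\times\Ss$. In every $C^3$ domain there are data satisfying these assumptions for which the error at some interior point is exactly of order $\eps$.
\end{theorem}

Neither convexity nor regularity of $g$ in $n$ is required. In the Grey case the estimate holds for $T^4$ without (R3); see Corollary \ref{grey}.

\begin{remark}
We do not treat coefficients depending on the temperature. In a non-convex domain \eqref{bvp} prescribes all the incoming radiation, as in \cite{GW}, so photons which leave the body do not return. The alternative in (A3) serves only to bound the temperature. We do not claim that the exponent $7$ in (R2) is sharp, or that (R3) is necessary.
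\end{remark}

\subsection{Motivation and previous results}

Absorption coefficients of real materials vary with the frequency over many orders of magnitude, and \eqref{limit} is the model commonly used for them when they are opaque. Its derivation from \eqref{bvp} by matched asymptotic expansions can be found in \cite{DV,DV2}. Existence for fixed $\eps$ was studied in \cite{JV,DJV}. The formulation as a non-local equation for the temperature, on which we build, is taken from \cite{JV,DV}. The Rosseland approximation for time dependent problems was studied in \cite{BGP,BGPS}.

The frequency dependent Milne problem and its behavior at infinity were analyzed by Golse \cite{Go}; see also \cite{Se,CS}. Thus the solvability of \eqref{milne} is not a new result. We include a proof because we need it under (A1)--(A3), together with uniqueness among functions of three variables and estimates uniform in $p$.

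In the Grey case $J=\int I_\nu\,d\nu$ solves the one-speed neutron transport equation, whose diffusion limit goes back to \cite{BLP,BSS}. Wu and Guo \cite{WG} showed that the flat boundary layer fails to approximate $J$ in $L^\infty$, and they introduced a geometric correction. This gave $L^\infty$ expansions in the disk and the annulus \cite{WG,WYG} and, with a fractional power of $\eps$ as error, in smooth convex domains of $\RR^3$ \cite{Wu}. For smooth non-convex domains Guo and Wu \cite{GW} obtained an expansion in $L^2$. Recently Ouyang and Wu \cite{OW} proved an $L^\infty$ expansion in convex polygons and an $L^2$ error $O(\eps^{1/2})$ in general polygons. Lipschitz domains were treated in \cite{ES} for a linear problem with small incoming data. First order remainder estimates for isotropic data in strictly convex domains appear in \cite{DFRV}, and a Grey model with heat conduction is studied in \cite{GHM}.

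To our knowledge Theorem \ref{main} is the first proof of the limit for the non-Grey problem \eqref{bvp} with general incoming radiation. Even in the Grey case, the results for anisotropic data in general Lipschitz domains and the uniform error $O(\eps)$ in general $C^3$ domains appear to be new. Theorem \ref{rate} is consistent with \cite{WG}: we use the flat layer only for the temperature, and recover the intensity along the true characteristics.

Our method replaces the explicit supersolutions of \cite{DV} by a potential $\Phi$, a three-dimensional relative of the classical $K$-integral of plane-parallel transfer \cite{Ch}. For coefficients constant in space, the potential of a non-negative subsolution is subharmonic, whatever the dependence on $\nu$. This gives Liouville theorems, and from them we obtain estimates uniform in $\eps$ by compactness, in the spirit of \cite{AL}.

\subsection{Structure of the paper and notation}

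Section 2 introduces the limit problem, the non-local equation and the potential. Section 3 treats the boundary layer. Theorem \ref{main} is proved in Section 4 and Theorem \ref{rate} in Section 5.

We extend $\log\alpha_\nu$ to $\RR^3$ with the same range and Lipschitz constant. Then
\begin{equation}\label{alpha}
m_\nu\le\alpha_\nu\le Cm_\nu,\qquad|\alpha_\nu(x)-\alpha_\nu(z)|\le Cm_\nu|x-z|\qquad\text{in }\RR^3.
\end{equation}
Constants $C,c>0$ never depend on $\eps$, $\nu$ or the points considered. Primes on $B_\nu$ are derivatives in $T$. The function $B_\nu$ is increasing and convex, and $B_\nu(0)=0$. For $f$ on $\RR^3$ and $\ell>0$ we put $f_\ell=\ell^{-3}f(\cdot/\ell)$.

A \emph{weight} is a function $\beta_\nu\ge0$ with $\int(m_\nu+m_\nu^{-1})\beta_\nu\,d\nu<\infty$. A measurable function $w=w_\nu(x)$ is \emph{admissible} if $|w_\nu|\le\beta_\nu$ for some weight, and then $\|w\|:=\sup_x\int m_\nu|w_\nu(x)|\,d\nu$. If $T$ is bounded, $B(T)=(B_\nu(T))_\nu$ is admissible. Admissible functions given on a subset of $\RR^3$ are extended by zero.

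\section{Derivation of the limit problem}

\subsection{Formal derivation and weak formulation}

The first line of \eqref{bvp} suggests $I_\nu\approx B_\nu(T)-\eps\alpha_\nu^{-1}n\cdot\nabla B_\nu(T)$. The flux $\int\av{nI_\nu}d\nu$ is then approximately $-\frac\eps3\kappa\nabla T$, which leads to the equation in \eqref{limit}. Magnifying a neighborhood of a regular point by $1/\eps$ leads to \eqref{milne}, and matching gives the boundary value $T_\Omega$. To give \eqref{limit} a precise meaning we define
\[
A(x,T)=\frac13\int\frac{B_\nu(T)}{\alpha_\nu(x)}\,d\nu,\qquad A_x(x,T)=-\frac13\int\frac{\nabla\alpha_\nu(x)}{\alpha_\nu(x)^2}B_\nu(T)\,d\nu,
\]
so that $\frac13\kappa\nabla T=\nabla[A(x,T)]-A_x(x,T)$. A bounded solution of \eqref{limit} is a bounded continuous $T\ge0$ which has the stated non-tangential limits and satisfies
\begin{equation}\label{weak}
\Delta[A(x,T)]=\Div[A_x(x,T)]\qquad\text{in }\mathcal D'(\Omega).
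\end{equation}
The functions $A$ and $P$ are continuous, and they are increasing bijections of $[0,\infty)$ in $T$. Moreover
\begin{equation}\label{Ax}
|A_x(x,T_1)-A_x(x,T_2)|\le\Lambda|A(x,T_1)-A(x,T_2)|.
\end{equation}

\subsection{The non-local equation for the temperature}

In order to cover half-spaces and rescaled domains, we work here in an open set $D$ with any coefficient satisfying \eqref{alpha}. Let $s=s(x,n)=\inf\{r>0:x-rn\notin D\}$ and $\tau_\nu(x,z)=\eps^{-1}\int_{[x,z]}\alpha_\nu$. The solution of the transport equation with $w_\nu$ in place of $B_\nu(T)$ is
\begin{equation}\label{char}
I_\nu[w,g](x,n)=e^{-\tau_\nu(x,x-sn)}g_\nu(x-sn,n)+\int_0^s\frac{\alpha_\nu(x-rn)}\eps e^{-\tau_\nu(x,x-rn)}w_\nu(x-rn)\,dr,
\end{equation}
where the first term is absent if $s=\infty$. The kernel
\[
k_\nu(x,z)=\frac{\alpha_\nu(x)\alpha_\nu(z)e^{-\tau_\nu(x,z)}}{4\pi\eps|x-z|^2}
\]
is symmetric and $\int_{\RR^3}k_\nu(x,z)\,dz=\alpha_\nu(x)$. For admissible $w$ we set
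\[
\LL w(x)=\int\Big(\alpha_\nu(x)w_\nu(x)-\int_{\RR^3}k_\nu(x,z)w_\nu(z)\,dz\Big)d\nu,
\]
and we define $\LL^D$ in the same way with the kernel $k_\nu\one_{[x,z]\subset D}$. By polar coordinates, \eqref{bvp} in $D$ is the equation
\begin{equation}\label{nonlocal}
\LL^DB(T)=S\quad\text{in }D,\qquad S(x)=\int\alpha_\nu(x)\av{e^{-\tau_\nu(x,x-sn)}g_\nu(x-sn,n)}d\nu .
\end{equation}
If $D$ is convex, $\LL^D$ can be replaced by $\LL$. In both cases of (A3) the function $\av{\bar g_\nu}$ is a weight, so
\begin{equation}\label{source}
\begin{gathered}
0\le S(x)\le h_g\Big(\frac{\dist(x,\partial D)}\eps\Big),\qquad h_g(y)=C\int m_\nu\av{\bar g_\nu}e^{-m_\nu y}d\nu,\\
h_g(0)+\int_0^\infty(1+y)h_g(y)\,dy<\infty.
\end{gathered}
\end{equation}

We record two consequences of the positivity of the kernel. First, suppose that $w$ vanishes outside $D$ and that the sign of $w_\nu(x)$ does not depend on $\nu$, as for $w=B(T_1)-B(T_2)$. Considering separately the points where $w>0$ and $w\le0$, we find
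\begin{equation}\label{kato}
\LL w^+\le(\LL^Dw)^+\one_D,\qquad\LL|w|\le|\LL^Dw|\one_D\qquad\text{in }\RR^3.
\end{equation}
Second, suppose that $g_\nu\le B_\nu(T_+)$. The iteration $T_0=0$, $P(x,T_{j+1})=\int\alpha_\nu\av{I_\nu[B(T_j),g]}d\nu$ is increasing and stays below $T_+$. Its limit is a solution of \eqref{nonlocal} with $0\le T\le T_+$.

\subsection{The potential and some properties of the kernels}

Let
\[
K(x)=\frac{e^{-|x|}}{4\pi|x|^2},\qquad M(x)=\int_{|x|}^\infty\frac{e^{-r}}{4\pi r^2}\,dr,\qquad E(x)=e^{-|x|}.
\]
Then $0<M\le K=|\nabla M|$, $\int K=1$, $\int M=\frac13$ and $-\Delta M=\delta_0-K$. The last identity shows that the Fourier transform of $M$ is strictly positive. For admissible $w$ we define
\begin{align*}
\Phi[w](x)&=\iint\frac{w_\nu(z)}{\alpha_\nu(z)}M_{\eps/\alpha_\nu(z)}(x-z)\,dz\,d\nu,\\
V[w](x)&=\frac1{\eps^2}\iint\alpha_\nu(z)w_\nu(z)\Big(e^{-\tau_\nu(x,z)}-e^{-\alpha_\nu(z)|x-z|/\eps}\Big)\frac{x-z}{4\pi|x-z|^3}\,dz\,d\nu .
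\end{align*}
By \eqref{alpha} the difference of exponentials is at most $Cm_\nu\eps^{-1}|x-z|^2e^{-m_\nu|x-z|/\eps}$ in modulus. Hence
\begin{equation}\label{bounds}
\begin{aligned}
k_\nu(x,z)&\le Cm_\nu K_{\eps/m_\nu}(x-z),&|\Phi[w]|&\le C\int m_\nu^{-1}M_{\eps/m_\nu}*|w_\nu|\,d\nu,\\
\eps|\nabla\Phi[w]|&\le C\int K_{\eps/m_\nu}*|w_\nu|\,d\nu,\qquad&|V[w]|&\le C\int m_\nu^{-1}E_{\eps/m_\nu}*|w_\nu|\,d\nu .
\end{aligned}
\end{equation}

\begin{prop}\label{poisson}
For admissible $w$ we have $\LL w=\eps^2(-\Delta\Phi[w]+\Div V[w])$ in $\mathcal D'(\RR^3)$. If $\alpha_\nu$ does not depend on $x$, then $V[w]=0$.
\end{prop}
\begin{proof}
For fixed $z$ and $\nu$, an integration by parts in polar coordinates centered at $z$ gives
\[
\Div_x\Big(\alpha_\nu(z)e^{-\tau_\nu(x,z)}\frac{x-z}{4\pi|x-z|^3}\Big)=\alpha_\nu(z)\delta_z-k_\nu(\cdot,z).
\]
Also $e^{-|x|/\ell}\frac{x}{4\pi|x|^3}=-\ell^2\nabla M_\ell(x)$. Take $\ell=\eps/\alpha_\nu(z)$, multiply by $w_\nu(z)$ and integrate in $z$ and $\nu$. Fubini's theorem applies by \eqref{bounds}.
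\end{proof}

Our uniform estimates concern admissible functions $w\ge0$ such that
\begin{equation}\label{C}
\text{either }\ w_\nu\le\beta_\nu\|w\|\ \text{ for a given weight }\beta,\qquad\text{or }\ 0<\inf m_\nu\le\sup m_\nu<\infty .
\end{equation}
The constants in them depend on $\beta$, or on the bounds for $m_\nu$, but not otherwise on $w$.

\begin{lemma}\label{kernel}
Let $w\ge0$ satisfy \eqref{C} and vanish outside $D$. Write $\Phi=\Phi[w]$ and $V=V[w]$.
\begin{enumerate}
\item[(i)] $\Phi+\eps|\nabla\Phi|+|V|\le C\|w\|$.
\item[(ii)] $\Phi(x)\le\eta(\dist(x,D)/\eps)\|w\|$, for a fixed function $\eta$ which decreases to $0$.
\item[(iii)] $\|w\|\le C\sup_D(\LL w)^++C\sup_D\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case of \eqref{C} we insert $w_\nu\le\beta_\nu\|w\|$ in \eqref{bounds}. In the second case we may replace $m_\nu$ by $\inf m_\nu$ in \eqref{bounds} and integrate first in $\nu$. This gives (i) and (ii).

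In the same way, by dominated convergence, the part of $\iint k_\nu(x,z)w_\nu(z)\,dz\,d\nu$ outside the set
\[
\{R^{-1}\le m_\nu\le R,\ R^{-1}\eps\le|x-z|\le R\eps\}
\]
is at most $\frac12\|w\|$ for a large fixed $R$. On this set $k_\nu\le C\eps^{-3}$, while the kernel of $\Phi$ is at least $c\eps^{-3}$. Thus $\int m_\nu w_\nu(x)\,d\nu\le\LL w(x)+\frac12\|w\|+C\Phi(x)$, which proves (iii).
\end{proof}

\section{The boundary layer and the boundary value of the limit problem}

In this section $\eps=1$. For $p\in\bnd$ we write $\LL_p$ and $\Phi_p$ for the operators with the coefficient $a_\nu=\alpha_\nu(p)$, so that $\LL_p=-\Delta\Phi_p$. If $p$ is regular, we consider \eqref{nonlocal} in $\Pi_p=\{\xi:\xi\cdot N_p<0\}$ with the datum $g_\nu(p,n)$:
\begin{equation}\label{half}
\LL_pB(\Theta)=S_p(y)\quad\text{in }\Pi_p,\qquad S_p(y)=\int a_\nu\av{g_\nu(p,n)e^{-a_\nu y/\mu}\one_{\mu>0}}d\nu,\qquad y=-\xi\cdot N_p .
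\end{equation}
For functions of $y$ alone this is \eqref{milne}.

\subsection{The homogeneous equation}

\begin{lemma}\label{liouville}
Let $\Psi\ge0$ be bounded, continuous and subharmonic in $\RR^3$. If $\Psi$ tends to $0$ at infinity within a non-empty open cone, then $\Psi=0$.
\end{lemma}
\begin{proof}
The mean value inequality on balls of radius $R\to\infty$ gives $\Psi\le(1-c)\sup\Psi$, where $c>0$ is the fraction of directions in the cone.
\end{proof}

We say that open sets $D_j$ converge to $D$ if every compact subset of $D$ eventually lies in $D_j$, and every compact subset of $\RR^3\setminus\overline D$ is eventually disjoint from $D_j$.

\begin{lemma}\label{compact}
Let $D_j\to D$, where $D$ is a half-space or $\RR^3$. Let $T_j\le T_+$ solve \eqref{nonlocal} in $D_j$, with coefficients $\alpha^j$ satisfying \eqref{alpha} uniformly and data $0\le g^j\le\bar g$. Assume that for each $\nu$ and $n$ the functions $\alpha^j_\nu$ and $g^j_\nu(\cdot,n)$ converge, uniformly on bounded sets, to constants $a_\nu$ and $g_\nu(n)$. Then a subsequence of $T_j$ converges locally uniformly in $D$ to a solution in $D$ with coefficient $a_\nu$ and datum $g_\nu(n)$.
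\end{lemma}
\begin{proof}
If $x_j\to x\in D$, the exit distances satisfy $s_j(x_j,n)\to s(x,n)\in(0,\infty]$. In \eqref{char} the boundary term is bounded by $\bar g_\nu(n)$ and the integrand by $Cm_\nu e^{-m_\nu r}B_\nu(T_+)$. Dominated convergence therefore gives, locally uniformly in $D$,
\[
\int a_\nu B_\nu(T_j)\,d\nu=\int a_\nu K_{1/a_\nu}*\left(B_\nu(T_j)\one_{D\cap D_j}\right)d\nu+S+o(1),
\]
where $S$ is the source of the limit problem. The first two terms on the right are equicontinuous in $D$, by the continuity of translations in $L^1$. The left side is a fixed continuous and strictly increasing function of $T_j$. We apply the Arzelà--Ascoli theorem and pass to the limit.
\end{proof}

The next proof uses a translation argument of Choquet--Deny type \cite{CD}.

\begin{lemma}\label{entire}
Every bounded solution of $\LL_pB(T)=0$ in $\RR^3$ is constant.
\end{lemma}
\begin{proof}
The function $\Phi_p[B(T)]$ is bounded and harmonic, hence equal to a constant $\lambda$. Let $T(x_j)\to\sup T$. By Lemma \ref{compact} a subsequence of $T(x_j+\cdot)$ converges to a solution which attains its maximum $\sup T$ at $0$. The equation at $0$ forces this solution to equal $\sup T$ almost everywhere. Therefore $\lambda=A(p,\sup T)$. In the same way $\lambda=A(p,\inf T)$.
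\end{proof}

\subsection{Well-posedness of the inhomogeneous equation}

\begin{lemma}\label{oned}
Let $w\ge0$ be admissible, depend only on $y$ and vanish for $y\le0$. Assume $\LL_pw\le f$ for $y>0$, where $f\ge0$. Then for $R,y>0$
\begin{equation}\label{oned1}
\Phi_p[w](y)\le\Phi_p[w](-R)+\int_0^\infty(R+z)f(z)\,dz .
\end{equation}
If \eqref{C} holds, then $\|w\|\le C\sup f+C\int_0^\infty(1+z)f(z)\,dz$.
\end{lemma}
\begin{proof}
We may assume that the integral is finite. Extend $f$ by zero and let $\Psi=\Phi_p[w]$, so that $-\Psi''\le f$ on $\RR$. The function $\Psi'(y)-\int_y^\infty f$ is non-decreasing. It is nowhere positive, because $\Psi$ is bounded. Integration from $-R$ gives \eqref{oned1}. For the last claim we insert \eqref{oned1} in Lemma \ref{kernel}(iii) and absorb $\Psi(-R)\le\eta(R)\|w\|$ by taking $R$ large.
\end{proof}

\begin{prop}\label{wellposed}
Equation \eqref{half} has exactly one bounded solution $\Theta_p$ in $\Pi_p$. It depends only on $y$ and is bounded uniformly in $p$.
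\end{prop}
\begin{proof}
Let $\Theta^1,\Theta^2$ be bounded solutions with data $g^1\le g^2$, and let $w=(B(\Theta^1)-B(\Theta^2))^+$. By \eqref{kato} the function $\Phi_p[w]$ is subharmonic in $\RR^3$. It is bounded and tends to $0$ uniformly as $y\to-\infty$, so it vanishes by Lemma \ref{liouville}. Lemma \ref{kernel}(iii) gives $\Theta^1\le\Theta^2$. This proves uniqueness, and hence invariance under tangential translations.

In case (a) a solution below $T_+$ was constructed in Section 2.2. In case (b) the solutions with data $\min(g_\nu,B_\nu(j))$ increase with $j$. By Lemma \ref{oned} and \eqref{source} they are bounded uniformly in $j$ and $p$. Their limit solves \eqref{half}.
\end{proof}

\subsection{Asymptotic behavior of the solution}

\begin{prop}\label{infinity}
Let $\Psi_p=\Phi_p[B(\Theta_p)]$. There is a number $T_\Omega(p)$ such that $\Theta_p(y)\to T_\Omega(p)$ and $\Psi_p(y)\to A(p,T_\Omega(p))$ as $y\to\infty$, uniformly over the regular points $p$. Moreover $A(p,T_\Omega(p))\ge\int_0^\infty yS_p(y)\,dy$.
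\end{prop}
\begin{proof}
The function $\Psi_p\ge0$ is bounded and $-\Psi_p''=S_p$ for $y>0$. Thus it has a limit, and
\[
0\le\Psi_p(\infty)-\Psi_p(y)=\int_y^\infty(z-y)S_p(z)\,dz\le\int_y^\infty zh_g(z)\,dz .
\]
We define $T_\Omega(p)$ by $A(p,T_\Omega(p))=\Psi_p(\infty)$. It remains to prove the convergence of $\Theta_p$.

Let $y_j\to\infty$, and let regular points $p_j$ converge to $p\in\bnd$. Translate $\Theta_{p_j}$ so that the origin lies at depth $y_j$. By Lemmas \ref{compact} and \ref{entire} a subsequence converges locally uniformly in $\RR^3$ to a constant $t$. Along it $\Theta_{p_j}(y_j)\to t$ and, by dominated convergence, $\Psi_{p_j}(y_j)\to A(p,t)$. Hence also $T_\Omega(p_j)\to t$, and $\Theta_{p_j}(y_j)-T_\Omega(p_j)\to0$.
\end{proof}

\section{Rigorous proof of the diffusion approximation in Lipschitz domains}

\subsection{Some facts on elliptic equations}

We use the following theorem of Hunt--Wheeden and Dahlberg \cite{HW,Da}. In a bounded Lipschitz domain the harmonic measure $\omega^x$ and the surface measure are mutually absolutely continuous. The map $f\mapsto\int f\,d\omega^x$ is a bijection from $L^\infty$ of the boundary onto the bounded harmonic functions, and $f$ is recovered almost everywhere as the non-tangential limit.

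For bounded $f$ and $F$, let $\GG f$ and $Z[F]$ be the solutions in $H^1_0(\Omega)$ of $-\Delta\GG f=f$ and $\Delta Z[F]=\Div F$. They are Hölder continuous on $\overline\Omega$, with norms controlled by $\|f\|_\infty$ and $\|F\|_\infty$ \cite[Theorems 8.16 and 8.29]{GT}. In particular, if $F_j\to F$ weakly-$*$ in $L^\infty$, then $Z[F_j]\to Z[F]$ uniformly. For non-increasing $h\ge0$ we put
\[
[h]_\eps=h(0)+\int_0^{\diam(\Omega)/\eps}yh(y)\,dy .
\]

\begin{lemma}\label{elliptic}
(i) We have $\eps^{-2}\GG\left(h(d/\eps)\right)\le C[h]_\eps$.

(ii) If $u\in H^1(\Omega)$, $u^+\in H_0^1(\Omega)$ and $\Delta u=\Div F$ with $|F|\le C|u|$, then $u\le0$.
\end{lemma}
\begin{proof}
(i) Let $v=\GG\one_{d<r}$, extended by zero. Then $-\Delta v\le1$ in $\RR^3$, and $v$ attains its maximum at a point $x_0$ with $d(x_0)\le r$. A fixed fraction of the ball of radius $2r$ about $x_0$ lies outside $\Omega$. The mean value inequality gives $v(x_0)\le(1-c)v(x_0)+Cr^2$, so $v\le Cr^2$. The claim now follows from
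\[
h(d/\eps)\le h(0)\one_{d<\eps}+\sum_{j\ge0,\ 2^j\eps\le\diam\Omega}h(2^j)\one_{d<2^{j+1}\eps},\qquad4^jh(2^j)\le C\int_{2^{j-1}}^{2^j}yh(y)\,dy .
\]

(ii) As in \cite[Theorem 10.7]{GT}, we test the equation with $u^+/(u^++\delta)$. This bounds $\nabla\log(1+u^+/\delta)$ in $L^2$ independently of $\delta>0$. Poincaré's inequality and $\delta\to0$ give $u^+=0$.
\end{proof}

\subsection{Stability and uniform boundedness of $T_\eps$}

\begin{theorem}\label{stability}
There are $\eps_0,C>0$ with the following property. Let $\eps\le\eps_0$, let $w\ge0$ satisfy \eqref{C} and vanish outside $\Omega$, and let $\LL w\le h(d/\eps)$ in $\Omega$ with $h\ge0$ non-increasing. Then $\|w\|\le C[h]_\eps$.
\end{theorem}
\begin{proof}
Otherwise there are $\eps_j\to0$, $w^j$ and $h_j$ as in the statement with $\|w^j\|=1$ and $[h_j]_{\eps_j}\to0$. Let $\Phi_j=\Phi[w^j]$ and $V_j=V[w^j]$. By Lemma \ref{kernel}(iii) we reach a contradiction if we show that $\sup_\Omega\Phi_j\to0$. We pass to subsequences without relabeling.

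\medskip\noindent\textbf{Step 1: the potential on the boundary.}
Let $p_j$ maximize $\Phi_j$ over $\bnd$, with $p_j\to p$. Since $\bnd$ is a Lipschitz graph near $p$, there is an open cone $\Gamma$ such that $\dist(p_j+\xi,\Omega)\ge c|\xi|$ for $\xi\in\Gamma$, $|\xi|\le c$ and large $j$. The functions $\Psi_j(\xi)=\Phi_j(p_j+\eps_j\xi)$ are uniformly bounded and Lipschitz, so they converge locally uniformly to some $\Psi\ge0$. Outside $\Omega$ we have $\LL w^j\le0$. Thus Proposition \ref{poisson} gives
\[
-\Delta\Psi_j\le h_j(0)-\eps_j\Div_\xi\left[V_j(p_j+\eps_j\xi)\right]\qquad\text{in }\RR^3 .
\]
The $V_j$ are uniformly bounded, so $\Psi$ is subharmonic. By Lemma \ref{kernel}(ii), $\Psi(\xi)\le\eta(c|\xi|)$ in $\Gamma$. Lemma \ref{liouville} yields $\Psi=0$, and therefore $\max_{\bnd}\Phi_j\to0$.

\medskip\noindent\textbf{Step 2: the potential in the interior.}
The function $\Phi_j-Z[V_j]-\eps_j^{-2}\GG(h_j(d/\eps_j))$ is subharmonic in $\Omega$ and continuous on $\overline\Omega$. By Step 1 and Lemma \ref{elliptic}(i),
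\begin{equation}\label{PhiZ}
0\le\Phi_j\le Z[V_j]+o(1)\qquad\text{uniformly in }\Omega .
\end{equation}
Let $\Phi,V,\rho$ be weak-$*$ limits in $L^\infty(\Omega)$ of $\Phi_j$, $V_j$ and $\rho_j=\int m_\nu^{-1}w^j_\nu\,d\nu$. Take $0\le\varphi\in C_c^1(\Omega)$. The functions $M_\ell*\varphi$ and $E_\ell*\varphi$ differ from fixed positive multiples of $\varphi$ by $O(\min(1,\ell))$. By \eqref{C},
\[
\sup_z\int m_\nu^{-1}\min(1,\eps_j/m_\nu)\,w_\nu^j(z)\,d\nu\to0 .
\]
The definition of $\Phi_j$ and \eqref{bounds} therefore give
\[
\int\varphi\Phi_j\ge c\int\varphi\rho_j-o(1),\qquad\Big|\int\varphi V_j\Big|\le C\int\varphi\rho_j+o(1),
\]
with $c,C$ independent of $\varphi$. Hence $|V|\le C\rho\le C\Phi\le CZ[V]$. Lemma \ref{elliptic}(ii) shows that $Z[V]=0$, and \eqref{PhiZ} gives $\sup_\Omega\Phi_j\to0$.
\end{proof}

\begin{corollary}\label{bounded}
For small $\eps$ the problem \eqref{bvp} has a unique solution $T_\eps$, and $T_\eps$ is bounded uniformly in $\eps$.
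\end{corollary}
\begin{proof}
We use the classical $L^1$ comparison argument (cf.\ \cite{Me}). Let $T^1,T^2$ be solutions with data $g^1\le g^2$, and let $w=(B(T^1)-B(T^2))^+$. Integrating $\LL w\le0$ over $\Omega$ gives
\[
\iint w_\nu(z)\int_{\RR^3\setminus\Omega}k_\nu(x,z)\,dx\,dz\,d\nu\le0 .
\]
So $w=0$ almost everywhere, and then everywhere because $\LL w\le0$. This proves uniqueness and monotonicity in the data.

In case (a) existence and the bound were shown in Section 2.2. In case (b) we apply Theorem \ref{stability} with $h=h_g$ to the solutions with data $\min(g_\nu,B_\nu(j))$, and we let $j\to\infty$.
\end{proof}

From now on $T_+$ denotes a common upper bound for all $T_\eps$ and $\Theta_p$.

\subsection{Convergence of $T_\eps$ to the solution of the limit problem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi_\eps=\Phi[B(T_\eps)]$ and $V_\eps=V[B(T_\eps)]$. They are uniformly bounded by \eqref{bounds}. The kernels of $\LL$ and $\LL^\Omega$ agree for $|x-z|<d(x)$. Hence $f_\eps=\LL B(T_\eps)$ satisfies in $\Omega$
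\[
|f_\eps|\le h(d/\eps),\qquad h(y)=h_g(y)+C\int m_\nu B_\nu(T_+)e^{-m_\nu y}d\nu,\qquad\int_0^\infty yh(y)\,dy<\infty .
\]

\noindent\textbf{Step 1: compactness.}
Given a sequence $\eps\to0$, we take a subsequence with $V_\eps\to V$ weakly-$*$. Then $Z[V_\eps]\to Z[V]$ uniformly. Put
\[
Y_\eps=\Phi_\eps-Z[V_\eps],\qquad Y_{\eps,R}=Y_\eps-\eps^{-2}\GG\left(f_\eps\one_{d>R\eps}\right).
\]
By Proposition \ref{poisson}, $Y_{\eps,R}$ is harmonic in $\Omega\cap\{d>R\eps\}$. Lemma \ref{elliptic}(i), applied to $h(\max(y,R))$, gives $|Y_\eps-Y_{\eps,R}|\le\delta_R$, where $\delta_R$ does not depend on $\eps$ and tends to $0$ as $R\to\infty$. By a diagonal argument a further subsequence of $Y_\eps$ converges locally uniformly to a bounded harmonic function $Y$.

If $x_\eps\to x\in\Omega$, Lemmas \ref{compact} and \ref{entire} show that the functions $T_\eps(x_\eps+\eps\,\cdot)$ converge along subsequences to constants. By dominated convergence $\Phi_\eps(x_\eps)-A(x_\eps,T_\eps(x_\eps))\to0$. Consequently $T_\eps$ converges locally uniformly to the continuous function $T$ defined by
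\begin{equation}\label{YZ}
A(x,T)=Y+Z[V].
\end{equation}

\noindent\textbf{Step 2: the equation.}
For $\varphi\in C_c(\Omega)$, polar coordinates give
\[
\int\varphi V_\eps\,dx=\iint\alpha_\nu(z)B_\nu(T_\eps(z))\av{n\int_0^\infty\varphi(z+\eps tn)\frac{e^{-\tau_\nu(z+\eps tn,z)}-e^{-\alpha_\nu(z)t}}\eps\,dt}dz\,d\nu .
\]
The quotient is bounded by $Cm_\nu t^2e^{-m_\nu t}$. Where $\alpha_\nu$ is differentiable it converges to $-\frac12t^2(n\cdot\nabla\alpha_\nu)e^{-\alpha_\nu t}$. Since $\av{n\otimes n}=\frac13\mathrm{Id}$, dominated convergence gives $V=A_x(x,T)$. Thus \eqref{YZ} implies \eqref{weak}.

\medskip\noindent\textbf{Step 3: the boundary value.}
If $p$ is regular, $(\Omega-p)/\eps$ converges to $\Pi_p$. Lemma \ref{compact} and Proposition \ref{wellposed} show that $T_\eps(p+\eps\,\cdot)\to\Theta_p$ locally uniformly in $\Pi_p$. Therefore
\begin{equation}\label{blow}
\Phi_\eps(p+\eps\xi)\to\Psi_p(-\xi\cdot N_p)\qquad\text{for every }\xi\in\RR^3 .
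\end{equation}
Near a given boundary point choose coordinates in which $\Omega$ is the region above a Lipschitz graph. Let $Q$ be the intersection of $\Omega$ with a small coordinate cylinder; it is a Lipschitz domain. There is $\lambda>0$ such that $x+\lambda te_3\in\Omega$ and $d(x+\lambda te_3)>t$ for $x\in\overline Q$ and small $t>0$. So $Y_{\eps,R}(\cdot+\lambda R\eps e_3)$ is harmonic near $\overline Q$ for small $\eps$, and for $x\in Q$
\[
\Big|Y_\eps(x+\lambda R\eps e_3)-\int_{\partial Q}Y_\eps(p+\lambda R\eps e_3)\,d\omega^x_Q(p)\Big|\le2\delta_R .
\]
Let $\eps\to0$. For $p\in\partial Q\cap\Omega$ the integrand tends to $Y(p)$. For regular $p\in\partial Q\cap\bnd$ it tends to $\Psi_p(\lambda R|e_3\cdot N_p|)$, by \eqref{blow} and because $Z[V]$ vanishes on $\bnd$. The remaining points have harmonic measure zero, by Rademacher's and Dahlberg's theorems.

Now let $R\to\infty$ and use Proposition \ref{infinity}. We find that $Y$ is in $Q$ the harmonic extension of a bounded function equal to $A(p,T_\Omega(p))$ on $\partial Q\cap\bnd$. By \eqref{YZ}, $T$ has the non-tangential limit $T_\Omega(p)$ at almost every $p\in\bnd$.

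\medskip\noindent\textbf{Step 4: uniqueness.}
Let $T^1,T^2$ be bounded solutions of \eqref{limit}, and let $F^i=A_x(x,T^i)$. The functions $A(x,T^i)-Z[F^i]$ are bounded and harmonic with the same non-tangential limits, so they coincide. Hence $A(x,T^1)-A(x,T^2)=Z[F^1-F^2]$. By \eqref{Ax} and Lemma \ref{elliptic}(ii), $T^1=T^2$.

It follows that the whole family $T_\eps$ converges. The convergence of $I^\eps_\nu$ follows from \eqref{char}.
\end{proof}

\section{The optimal rate of convergence}

In this section (R1)--(R3) hold. We fix the weight $\beta_\nu=g_\nu^*+B_\nu(4T_+)$. On any interval $[c,2T_+]$ with $c>0$, the function $B_\nu$ and its first three derivatives are bounded by $C\beta_\nu$. We put $\varrho_k(y)=(1+y^+)^{-k}$. For $y,t\ge0$ and $-1\le j\le1$,
\begin{equation}\label{moments}
\varrho_k(y-t)\le(1+t)^k\varrho_k(y),\qquad\int m_\nu^j\beta_\nu e^{-cm_\nu y}\,d\nu\le C\varrho_{7+j}(y).
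\end{equation}

\subsection{Decay and regularity of the boundary layer}

Derivatives $D_p$ are taken in a finite family of $C^3$ charts of $\bnd$.

\begin{lemma}\label{derivatives}
For $y>0$ the following estimates hold.
\begin{enumerate}
\item[(i)] $S_p+|D_pS_p|\le C\varrho_8$ and $|D_p^2S_p|\le Cy^{-1}\varrho_7$.
\item[(ii)] Let $w=w_\nu(y)$ satisfy $|w_\nu-c_\nu|\le\beta_\nu\varrho_k$ on $\RR$, for some constants $c_\nu=O(\beta_\nu)$. If $k\le8$, then $|(D_p^j\LL_p)w|\le C\varrho_k$ for $j=0,1,2$. If $k\le6$, then $|\Phi_p[w-c]|\le C\varrho_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The function $e^{-a_\nu y/\mu}\one_{\mu>0}$ is of class $C^2$ in $p$. With $t=a_\nu y$ and $\zeta=t/\mu$, its derivatives of order $j=1,2$ are bounded by $C\mu^{-j}\zeta e^{-\zeta/2}\one_{\mu>0}$. Moreover
\[
\int_0^1\mu^{-j}\zeta e^{-\zeta/2}\,d\mu=t^{1-j}\int_t^\infty\zeta^{j-1}e^{-\zeta/2}\,d\zeta\le Ct^{1-j}e^{-t/4}.
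\]
The factor $a_\nu g_\nu$ has $C^2$ norm at most $Cm_\nu\beta_\nu$. We conclude by \eqref{moments}.

(ii) We have
\[
\LL_pw(y)=\iint_0^\infty a_\nu^2e^{-a_\nu t}\av{w_\nu(y)-w_\nu(y-t\mu)}dt\,d\nu,\qquad|D_p^j(a_\nu^2e^{-a_\nu t})|\le Cm_\nu^2e^{-m_\nu t/2}.
\]
By \eqref{moments} this gives the bound $C\varrho_k\int\beta_\nu(m_\nu+m_\nu^{1-k})\,d\nu$. In the same way \eqref{bounds} bounds the potential by $C\varrho_k\int\beta_\nu(m_\nu^{-1}+m_\nu^{-1-k})\,d\nu$.
\end{proof}

The source $S_p(y)$ decreases in $y$. By (R3) and continuity, $\min_pS_p(y)>0$ for each $y>0$. Proposition \ref{infinity} therefore bounds $T_\Omega$, and $\Theta_p(y)$ for large $y$, from below. For the remaining $y$ we use $P(p,\Theta_p(y))\ge S_p(y)$. Hence there is $T_->0$ with
\[
T_-\le\Theta_p(y)\le T_+\qquad\text{for all }p\in\bnd,\ y>0 .
\]
For $y>0$ we define
\[
\theta_p=\Theta_p-T_\Omega(p),\qquad b_{p,\nu}=\int_0^1B_\nu'(T_\Omega(p)+t\theta_p)\,dt,\qquad v_p=B(\Theta_p)-B(T_\Omega(p))=b_p\theta_p ,
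\]
and we set $v_p=0$ for $y\le0$. The next lemma transfers decay from the potential to the temperature.

\begin{lemma}\label{tauber}
Let $0<k\le6$. Let $|\phi|\le1$ on $\RR_+$ and $\phi(y)\to0$ as $y\to\infty$. If $|\LL_p(b_p\phi)|+|\Phi_p[b_p\phi]|\le\varrho_k$ on $\RR_+$, then $|\phi|\le C\varrho_k$, with $C$ independent of $p$ and $\phi$.
\end{lemma}
\begin{proof}
We claim that
\begin{equation}\label{iterate}
|\phi(y)|\le2^{-k-1}\sup_{z\ge y/2}|\phi(z)|+C\varrho_k(y)\qquad\text{for all }y>0.
\end{equation}
Since $\varrho_k(y/2)\le2^k\varrho_k(y)$, iteration of \eqref{iterate} proves the lemma.

Suppose that \eqref{iterate} fails with $C=j$ for $p_j,\phi_j,y_j$. Put $\lambda_j=|\phi_j(y_j)|$. Then $y_j\to\infty$ and $\varrho_k(y_j)=o(\lambda_j)$. The functions
\[
\psi_j(z)=\lambda_j^{-1}\phi_j(y_j+z)\one_{z\ge-y_j/2}
\]
are bounded by $2^{k+1}$. Along a subsequence $\psi_j\to\psi$ weakly-$*$, $p_j\to p$ and $T_\Omega(p_j)\to t\ge T_-$. By Proposition \ref{infinity}, $b_{p_j,\nu}(y_j+z)\to B_\nu'(t)$.

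For fixed $z$, the values of $\phi_j$ on $(0,y_j/2)$ contribute $O(\varrho_6(y_j))=o(\lambda_j)$ to $\LL_{p_j}(b_{p_j}\phi_j)$ and to $\Phi_{p_j}[b_{p_j}\phi_j]$ at $y_j+z$. This follows from \eqref{bounds} and \eqref{moments}. The kernels acting on $\psi_j$ converge in $L^1$. Dividing the bound on the potential by $\lambda_j$ we thus get $\mathcal M*\psi=0$, where $\mathcal M\in L^1(\RR)$ is the one-dimensional marginal of $\int B_\nu'(t)a_\nu^{-1}M_{1/a_\nu}\,d\nu$.

The Fourier transform of $\mathcal M$ is strictly positive. By Wiener's theorem the translates of $\mathcal M$ span a dense subspace of $L^1(\RR)$, so $\psi=0$. The bound on $\LL_{p_j}(b_{p_j}\phi_j)(y_j)$ now gives $\psi_j(0)\int a_\nu B'_\nu(t)\,d\nu\to0$. This contradicts $|\psi_j(0)|=1$.
\end{proof}

\begin{prop}\label{layer}
For $p,q\in\bnd$ we have
\[
|\theta_p|\le C\varrho_6,\qquad|\theta_p-\theta_q|\le C|p-q|\varrho_4,\qquad|v_{p,\nu}-v_{q,\nu}|\le C\beta_\nu|p-q|\varrho_4 .
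\]
Moreover $T_\Omega\in C^{1,1/4}(\bnd)$.
\end{prop}
\begin{proof}
Write $W_p=B(\Theta_p)\one_{y>0}$, so that $v_p=W_p-B(T_\Omega(p))\one_{y>0}$. Identities involving $\LL_p$ are meant for $y>0$.

\medskip\noindent\textbf{Step 1: decay.}
Lemma \ref{derivatives} gives $\LL_pv_p=O(\varrho_8)$. The function $\Phi_p[v_p]$ tends to $0$ at infinity and its second derivative is $-\LL_pv_p$. Hence it is $O(\varrho_6)$. Lemma \ref{tauber} gives $|\theta_p|\le C\varrho_6$.

\medskip\noindent\textbf{Step 2: first differences.}
We may assume that $\delta=|p-q|$ is small. By Step 1 and Lemma \ref{derivatives},
\[
\LL_p(W_p-W_q)=S_p-S_q-(\LL_p-\LL_q)W_q=O(\delta\varrho_6).
\]
The function $|W_p-W_q|$ lies between $B'_\nu(T_-)|\Theta_p-\Theta_q|$ and $C\beta_\nu|\Theta_p-\Theta_q|$, so it satisfies \eqref{C} with a fixed weight. By \eqref{kato} and Lemma \ref{oned}, $|\Theta_p-\Theta_q|\le C\delta$. In particular $T_\Omega$ is Lipschitz.

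It follows that $\LL_p(v_p-v_q)=O(\delta\varrho_6)$, and as in Step 1 that $\Phi_p[v_p-v_q]=O(\delta\varrho_4)$. Moreover
\[
v_p-v_q-b_p(\theta_p-\theta_q)=(b_p-b_q)\theta_q=O(\delta\beta_\nu\varrho_6).
\]
By Lemma \ref{derivatives}(ii) we can therefore apply Lemma \ref{tauber} with $k=4$ to $(\theta_p-\theta_q)/(C\delta)$. This proves the second and third estimates.

\medskip\noindent\textbf{Step 3: second differences.}
In a chart take points $\xi$ and $\xi\pm\zeta$, with $\delta=|\zeta|$ small. We mark the corresponding objects by $0$ and $\pm$, and write $\Box f=f_++f_--2f_0$. The three Milne equations, Lemma \ref{derivatives} and Steps 1 and 2 give
\[
\LL_0\Box W=\Box S-(\Box\LL)W_0-\sum_\pm(\LL_\pm-\LL_0)(W_\pm-W_0)=\Box S+O(\delta^2\varrho_4).
\]
By Taylor's formula $\Box W=B'(\Theta_0)\Box\Theta+Q$ for $y>0$, where
\[
Q_\nu=\sum_\pm(\Theta_\pm-\Theta_0)^2\int_0^1(1-t)B_\nu''\left(\Theta_0+t(\Theta_\pm-\Theta_0)\right)dt .
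\]
Steps 1 and 2 give $|Q_\nu|\le C\delta^2\beta_\nu$ and $|Q_\nu-Q_\nu(\infty)|\le C\delta^2\beta_\nu\varrho_4$. Hence $\LL_0Q=O(\delta^2\varrho_4)$. Also
\[
|\Box S|\le C\min(\delta,\delta^2/y)\varrho_7\le C\delta^{3/2}y^{-1/2}\varrho_7 .
\]
Thus $w=B'(\Theta_0)|\Box\Theta|$ satisfies $\LL_0w\le C\delta^{3/2}(y^{-1/2}\varrho_7+\varrho_4)$ and $w_\nu\le C\delta\beta_\nu$. By \eqref{oned1}, \eqref{bounds} and \eqref{moments},
\[
\Phi_0[w](y)\le C\delta R^{-1}+CR\delta^{3/2}\qquad\text{for }R\ge1 .
\]
Taking $R=\delta^{-1/4}$ and $y\to\infty$ gives $|\Box T_\Omega|\le C\delta^{5/4}$. A Lipschitz function with this bound on its second differences is of class $C^{1,1/4}$ \cite[Chapter V, \S4]{St}.
\end{proof}

\subsection{Regularity of the limit temperature}

\begin{lemma}\label{regularity}
We have $T\in C^{1,1/4}(\overline\Omega)$, $T_-\le T\le T_+$, $|\nabla^2T|\le Cd^{-3/4}$ and $|\nabla^3T|\le Cd^{-7/4}$.
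\end{lemma}
\begin{proof}
We use \eqref{YZ} with $V=A_x(x,T)$. By \cite[Theorem 8.34]{GT}, a solution of $\Delta u=\Div F$ with $F\in C^\gamma(\overline\Omega)$ and $C^{1,\gamma}$ boundary values belongs to $C^{1,\gamma}(\overline\Omega)$. Hence $Y\in C^{1,1/4}(\overline\Omega)$. Lemma \ref{elliptic}(ii) for $A(x,T_-)-A(x,T)$ gives $T\ge T_-$. So $\partial_TA$ is bounded below, and $T$ and $V$ are Hölder continuous on $\overline\Omega$. The quoted theorem shows first that $Z[V]$, $T$ and $V$ are Lipschitz, and then that $T\in C^{1,1/4}(\overline\Omega)$.

The equation can now be written $\Delta T=H(x,T,\nabla T)$ with $H$ of class $C^2$. On the ball of radius $d(x)/2$ about $x$, the function $T$ differs from its affine Taylor polynomial by $O(d^{5/4})$. The interior Schauder estimate for this difference gives $|\nabla^2T|\le Cd^{-3/4}$ and $[\nabla^2T]_{1/4}\le Cd^{-1}$ on a smaller ball. The gradient of $H(x,T,\nabla T)$ then satisfies the same two bounds. A second application gives $|\nabla^3T|\le Cd^{-7/4}$.
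\end{proof}

\subsection{Estimate of $T_\eps-T_\eps^a$}

We write $y=d(x)/\eps$ and define the residual
\[
\Res[w,g](x)=\int\alpha_\nu(x)\left(w_\nu(x)-\av{I_\nu[w,g](x,\cdot)}\right)d\nu ,
\]
which is linear in the pair $(w,g)$. We estimate it separately for the interior part and for the layer.

\begin{lemma}\label{interior}
We have $|\Res[B(T),B(T_\Omega)]|\le C\eps\varrho_3(y)+C\eps^{5/4}\varrho_{7/4}(y)$.
\end{lemma}
\begin{proof}
Let $w=B(T)$; we omit the index $\nu$. An integration by parts in \eqref{char} gives
\[
\Res[B(T),B(T_\Omega)](x)=\int\alpha(x)\av{\int_0^se^{-\tau(x,x-rn)}\,n\cdot\nabla w(x-rn)\,dr}d\nu .
\]
Since $|\nabla w|\le C\beta$, this is $O(\eps)$, which suffices for $y\le1$. Let $y>1$. The part $r>d/2$ is $O(\eps\varrho_7(y))$ by \eqref{moments}. For $r\le d/2$, Taylor's formula and Lemma \ref{regularity} show that the inner integrand equals
\[
e^{-\alpha r/\eps}\Big(n\cdot\nabla w+\frac{r^2}{2\eps}(n\cdot\nabla\alpha)(n\cdot\nabla w)-r\,n\cdot\nabla^2w\,n\Big)+O\big(\beta d^{-7/4}r^2e^{-mr/(2\eps)}\big),
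\]
with all functions evaluated at $x$. The first term has zero average. For $r>d/2$ the second and third terms are bounded by the expression in the remainder, so we may integrate them over $(0,\infty)$. After averaging and multiplying by $\alpha$ they give $-\frac{\eps^2}3\Div(\alpha^{-1}\nabla w)$. The integral of this expression in $\nu$ vanishes by \eqref{limit}. The remainder contributes at most $C\eps^3d^{-7/4}\int m^{-2}\beta\,d\nu\le C\eps^{5/4}y^{-7/4}$.
\end{proof}

In the next lemma the curvature of the boundary is absorbed by a change of variables on $\Ss$. Thus no derivative of the layer in $y$ is needed, and the sign of the curvature plays no role.

\begin{lemma}\label{curved}
Let $v(x)=v_{p_x}(d(x)/\eps)$ and $\tilde g=g-B(T_\Omega)$. Then $|\Res[v,\tilde g]|\le C\eps\varrho_3(y)$.
\end{lemma}
\begin{proof}
Fix $x$. Write $p=p_x$, $d=d(x)$, $e=-N_p$, $\mu=n\cdot e$ and $a=\alpha_\nu(p)$, and omit $\nu$. Define
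\[
F(t,n)=\begin{cases}v(x-\eps tn)&\eps t<s,\\\tilde g(x-sn,n)&\eps t\ge s,\end{cases}\qquad F^0(t,n)=\begin{cases}v_p(y-t\mu)&t\mu<y,\\\tilde g(p,n)&t\mu\ge y,\end{cases}
\]
and $\chi(t,n)=\alpha(x)\alpha(x-\eps tn)\exp(-\tau(x,x-\eps tn))$. Formula \eqref{char} and the Milne equation read
\begin{equation}\label{two}
\Res[v,\tilde g](x)=\iint_0^\infty\av{\chi\,(v(x)-F)}dt\,d\nu,\qquad0=\iint_0^\infty a^2\exp(-at)\av{v(x)-F^0}dt\,d\nu .
\end{equation}
By \eqref{alpha} and Proposition \ref{layer},
\[
|\chi-a^2\exp(-at)|\le C\eps(y+t)m^2\exp(-mt/2),\qquad|v(x)|+|F|+|F^0|\le C\beta\varrho_4(y-t).
\]
We claim that
\begin{equation}\label{average}
\left|\av{F(t,\cdot)-F^0(t,\cdot)}\right|\le C\eps(y+t)\beta\varrho_4(y-t).
\end{equation}
Given this, we subtract the identities \eqref{two} and use \eqref{moments} to obtain
\[
|\Res[v,\tilde g](x)|\le C\eps\varrho_4(y)\iint_0^\infty\beta m^2(y+t)(1+t)^4\exp(-mt/2)\,dt\,d\nu\le C\eps\varrho_3(y).
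\]

It suffices to prove \eqref{average} when $\eps(y+t)$ is smaller than a constant depending on $\Omega$. Put $r=\eps t$. The signed distance $d_*$, positive in $\Omega$, is then $C^2$ with bounded Hessian on the closed ball of radius $r$ about $x$. On the normal line through $p$ its gradient equals $e$. Hence
\begin{equation}\label{dist}
|d_*(x-r'n)-(d-r'\mu)|\le C_0r'^2\qquad\text{for }0\le r'\le r .
\end{equation}
Let $\psi(n)=(d-d_*(x-rn))/r\in[-1,1]$, and let $\Xi(\mu)=v_p(y-t\mu)$ for $|\mu|\le1$. Note that $|\Xi|\le C\beta\varrho_4(y-t)$. We divide the sphere into three regions.
\begin{itemize}
\item If $\mu<d/r-C_0r$, then $s>r$ by \eqref{dist}. Here $F^0=\Xi(\mu)$ and $F=v_q(y-t\psi)$ for a point $q\in\bnd$ with $|q-p|\le2(d+r)$. By Proposition \ref{layer}, $|F-\Xi(\psi)|$ is bounded by the right side of \eqref{average}.
\item If $\mu>d/r+C_0r$, then $d_*(x-rn)<0$ and $t>y$. Here $\Xi(\psi)=\Xi(\mu)=0$ and $s<r$. Since $\tilde g$ is Lipschitz on $\bnd$, we have $|F-F^0|\le C\beta(d+r)$.
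\item The remaining directions form a set of measure $O(r)$.
\end{itemize}
Up to the error allowed in \eqref{average} we thus have $\av{F-F^0}=\av{\Xi(\psi)-\Xi(\mu)}$.

Write $n=\mu e+\sqrt{1-\mu^2}\,e'$ with a unit vector $e'\perp e$, and keep $e'$ fixed. Then $e\cdot\partial_\mu n=1$ and $|\partial_\mu n|=(1-\mu^2)^{-1/2}$. The point $x-rn$ has distance $r\sqrt{1-\mu^2}$ from the normal line, so $|\nabla d_*(x-rn)-e|\le Cr\sqrt{1-\mu^2}$. Therefore
\[
\partial_\mu\psi=\nabla d_*(x-rn)\cdot\partial_\mu n=1+O(r),\qquad\psi(\pm e)=\pm1 .
\]
So $\mu\mapsto\psi$ is a bijection of $[-1,1]$ with Jacobian $1+O(r)$. The surface measure on $\Ss$ is $d\mu\,de'$, and we conclude that $|\av{\Xi(\psi)-\Xi(\mu)}|\le Cr\sup|\Xi|$. This proves \eqref{average}.
\end{proof}

\begin{proof}[Proof of the estimates in Theorem \ref{rate}]
The decay of the layer is part of Proposition \ref{layer}. We have $T^a_\eps=\Theta_{p_x}(y)+O(\sqrt\eps)$ where $d\le\sqrt\eps$, and $T_\eps^a=T+O(\eps^3)$ elsewhere. Hence $T_-/2\le T^a_\eps\le2T_+$ for small $\eps$.

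Write $B(T^a_\eps)=B(T)+v+\tilde v$. The remainder $\tilde v$ is a mixed second difference of $B$, so
\begin{equation}\label{mixed}
|\tilde v_\nu(x)|\le C\beta_\nu|T(x)-T_\Omega(p_x)|\,|\theta_{p_x}(y)|\le C\eps\beta_\nu\varrho_5(y).
\end{equation}
By \eqref{char} and \eqref{moments}, $|\Res[\tilde v,0]|\le C\eps\varrho_5(y)$. Together with Lemmas \ref{interior} and \ref{curved} this gives
\[
\left|\LL^\Omega\left(B(T^a_\eps)-B(T_\eps)\right)\right|=\left|\Res[B(T_\eps^a),g]\right|\le h(y),\qquad h=C\eps\varrho_3+C\eps^{5/4}\varrho_{7/4} .
\]
Here $[h]_\eps\le C\eps+C\eps^{5/4}\eps^{-1/4}\le C\eps$.

Let $w=|B(T^a_\eps)-B(T_\eps)|$. By the convexity of $B_\nu$,
\[
\frac{B_\nu(T_-/2)}{T_-/2}\,|T^a_\eps-T_\eps|\le w_\nu\le B_\nu'(2T_+)|T_\eps^a-T_\eps| .
\]
So $w$ satisfies \eqref{C} with a fixed weight. By \eqref{kato} and Theorem \ref{stability}, $\|w\|\le C\eps$. This proves \eqref{mainrate}. Finally \eqref{char} gives $|I^\eps_\nu-I^a_\nu|\le\sup_\Omega w_\nu\le C\eps B_\nu(4T_+)$.
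\end{proof}

\subsection{The Grey case and optimality of the rate}

\begin{corollary}\label{grey}
Let $\Omega$ be a bounded $C^3$ domain, let $0<\alpha\in C^3(\overline\Omega)$, and let $j$ be measurable with $\sup_n\|j(\cdot,n)\|_{C^2(\bnd)}<\infty$. Let $J_\eps$ solve
\[
\eps\,n\cdot\nabla J_\eps=\alpha\left(\av{J_\eps}-J_\eps\right)\quad\text{in }\Omega,\qquad J_\eps(p,n)=j(p,n)\quad\text{for }n\cdot N_p<0 .
\]
Let $\bar u_p(y)$ be the angular average of the bounded solution of the corresponding flat Milne problem. Let $u$ solve $\Div(\alpha^{-1}\nabla u)=0$ with $u(p)=\bar u_p(\infty)$ on $\bnd$. Put $u^a_\eps=u+\bar u_{p_x}(d/\eps)-\bar u_{p_x}(\infty)$. Then, for small $\eps$,
\[
\sup_\Omega|\av{J_\eps}-u_\eps^a|+\sup_{\Omega\times\Ss}\left|J_\eps-I[u^a_\eps,j]\right|\le C\eps .
\]
\end{corollary}
\begin{proof}
Adding a constant to $j$ adds the same constant to $J_\eps$, $\bar u_p$ and $u$. We may therefore assume $j\ge1$. Then $g_\nu=\sigma^{-1}B_\nu(1)j$ satisfies the hypotheses of Theorem \ref{rate}, and $\av{J_\eps}=\sigma T_\eps^4$. Integrating \eqref{mixed} in $\nu$ gives $\sigma(T^a_\eps)^4=u^a_\eps+O(\eps)$. The claim follows from \eqref{mainrate} and \eqref{char}.
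\end{proof}

\begin{proof}[Proof of the optimality in Theorem \ref{rate}]
Take $\alpha=1$ and $j(p,n)=L+p_1$, with $L$ so large that $j\ge1$, and define $g_\nu$ as in the last proof. The layer vanishes and $u=L+x_1$. The function $L+x_1-\eps n_1$ is an exact solution of the transport equation. Hence
\[
J_\eps=L+x_1-\eps n_1+\eps\tilde J_\eps,
\]
where $\tilde J_\eps$ is the solution with incoming datum $n_1$.

By Corollary \ref{grey} and Lemma \ref{regularity}, $\langle\tilde J_\eps\rangle$ converges in $\Omega$ to a function $\tilde u\in C(\overline\Omega)$. At a point $p\in\bnd$ where $p_1$ is minimal we have $N_p=-e_1$. There the incoming datum is $n_1=\mu>0$, so $\tilde u(p)>0$ by the last assertion of Proposition \ref{infinity}. Choose $x_0\in\Omega$ with $\tilde u(x_0)>0$. Then
\[
\eps^{-1}\sigma\left(T_\eps^4(x_0)-T^4(x_0)\right)=\langle\tilde J_\eps\rangle(x_0)\to\tilde u(x_0)>0.\qedhere
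\]
\end{proof}

\end{document}
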